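\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Betti tables that force nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m=2^r$ we construct a Cohen-Macaulay ideal of height three
and a Gorenstein ideal of height four with the following property: any
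ideal with the same graded Betti numbers has the $m$-th power of a
linear form among its minimal generators. Consequently, all Betti tables
of Cohen-Macaulay ideals of height $c$ are attained by radical ideals if
and only if $c\le 2$, and the same holds for Gorenstein ideals if and
only if $c\le 3$. We also obtain a level $h$-vector of codimension three
that does not belong to any reduced level algebra.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert function of an Artinian graded algebra is always the
$h$-vector of a reduced set of points. Indeed, it is attained by a
monomial ideal, and every monomial ideal is the specialization of a
radical ideal by a regular sequence of linear forms (see \cite{Ha},
\cite{GGR}, \cite{MN}). This leads to the problem of deciding which finer
properties of Artinian algebras also occur for reduced sets of points. It
is addressed in the monograph of Geramita, Harima, Migliore and Shin
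\cite{GHMS}, and Migliore singles it out in the introduction of
\cite{Mi}. Here we consider it for graded Betti numbers, and we determine
the heights in which all Betti tables of Cohen-Macaulay ideals, or of
Gorenstein ideals, are attained by radical ideals.

We show that this fails for Cohen-Macaulay ideals of height three
(Theorem~\ref{thm-main}) and for Gorenstein ideals of every height at
least four (Theorem~\ref{thm-gor}). Moreover, the failure is unbounded.
For each $m=2^r$ there is a Betti table of either kind such that every
ideal with this table, in any number of variables, contains $\ell^m$ but
not $\ell^{m-1}$ for some linear form $\ell$.

The idea is to specialize a given ideal of height three to three
variables. Its generator of least degree then defines a plane curve, and
the ideal determines a vector bundle on this curve. The Betti table
prescribes the splitting type of the direct image of the bundle on
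$\PP^1$. If the curve has more than one component, then the splitting
type can be divided into two parts of nearly the same average. On a
multiple line there is no such restriction. We recall the necessary
background in Section~\ref{sec-prel}. In Section~\ref{sec-mult} we
establish the restriction and construct zero-dimensional schemes on
multiple planes that violate it. These schemes are locally Gorenstein,
which allows us to pass to Gorenstein ideals in Section~\ref{sec-gor}.
There we also give an explicit level algebra whose Hilbert function
already rules out reducedness.

The known positive results concern the cases covered by the structure
theorems of Hilbert-Burch and Buchsbaum-Eisenbud. Every Betti table of a
Cohen-Macaulay ideal of height two occurs for a reduced set of points
(see, e.g., \cite{CGO}), and Geramita and Migliore \cite{GM} prove the
same for Gorenstein ideals of height three. Thus our heights are the
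smallest possible. In the other direction, it is pointed out in \cite{Mi}
that the failure of the minimal resolution conjecture for $11$ points in
$\PP^6$ (see Eisenbud and Popescu \cite{EP}) gives an Artinian algebra of
codimension six whose Betti table does not occur for a set of points. We
are not aware of earlier examples of height three, of Gorenstein examples
of height four, or of examples that force nilpotents of large order.

\section{Preliminaries}\label{sec-prel}

Throughout, $K$ is an algebraically closed field of arbitrary
characteristic, and polynomial rings over $K$ have the standard grading.
We write $[m]=1+T+\cdots+T^{m-1}$. The {\it Betti table} of a homogeneous
ideal $I\subset S$ is the collection of numbers
$\beta_{ij}(S/I)=\dim_K\operatorname{Tor}_i^S(S/I,K)_j$. We compare Betti
tables of ideals in possibly different polynomial rings over $K$. The
table determines the height of $I$, and whether $I$ is Cohen-Macaulay or
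Gorenstein, that is, whether $S/I$ is. It also determines the
{\it $h$-polynomial} $h(T)$, defined by writing the Hilbert series of
$S/I$ as $h(T)/(1-T)^{\dim S/I}$. We call $I$ {\it generically
Gorenstein} if $S/I$ is Gorenstein at its minimal primes.

\begin{definition}
A homogeneous ideal {\it forces an $m$-th power} if every homogeneous
ideal $I$ with the same Betti table has initial degree $m$, and $I_m$ is
spanned by the $m$-th power of a linear form.
\end{definition}

If $I$ is Cohen-Macaulay of height $c$, then reducing modulo general
linear forms gives an Artinian ideal in $c$ variables with the same Betti
table. We refer to it as a {\it general specialization} of $I$.

\begin{lemma}\label{lem-spec}
If the general specialization of a form $F$ to $c\ge 2$ variables is a
power of a linear form, then so is $F$.
\end{lemma}

\begin{proof}
Let $G$ be the product of the distinct irreducible factors of $F$. A
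general line meets the hypersurface $G=0$ in $\deg G$ distinct points.
Hence $\deg G=1$.
\end{proof}

We will work over hypersurface rings. Recall that if $F$ is a form of
degree $m$ in $S$ and $A$ is a graded module over $Q=S/(F)$, then
\begin{equation}\label{eq-rees}
\Ext^i_Q(A,Q)\cong\Ext^{i+1}_S(A,S)(-m)
\end{equation}
(see \cite{BH}, Lemma 3.1.16). The next statement is a special case of
the maximal Cohen-Macaulay approximations of Auslander and Buchweitz
\cite{AB}. We include the argument in order to record the degrees.

\begin{lemma}\label{lem-approx}
Let $A=R/I$ be a graded Artinian quotient of $R=K[x,y,z]$, let $F\in I$
be a nonzero form of degree $m$, and put $Q=R/(F)$. Assume that the last
module in the minimal free resolution of $A$ is a direct summand of
$\bigoplus_{i=1}^tR(-N_i-m)$. Then there is an exact sequence of graded
modules
\[
0\to\bigoplus_{i=1}^tQ(-N_i)\to E\to Q\to A\to 0,
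\]
where $E$ is a maximal Cohen-Macaulay $Q$-module.
\end{lemma}

\begin{proof}
By \eqref{eq-rees}, the module $\Ext^1_Q(IQ,Q)\cong\Ext^2_Q(A,Q)$ is a
quotient of $\bigoplus Q(N_i)$. The corresponding generators define an
extension $0\to\bigoplus Q(-N_i)\to E\to IQ\to 0$ with
$\Ext^1_Q(E,Q)=0$. Furthermore, $\Ext^2_Q(E,Q)$ is a quotient of
$\Ext^3_Q(A,Q)$, which vanishes because $Q$ is Gorenstein of dimension
two. Local duality shows that $E$ is maximal Cohen-Macaulay.
\end{proof}

Finally, we recall the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\begin{lemma}\label{lem-acyc}
Let $0\to C_s\to\cdots\to C_0$ be a complex of finitely generated modules
over a Noetherian local ring. If $C_i$ has depth at least $i$ and the
$i$-th homology has finite length for all $i>0$, then the complex is
acyclic.
\end{lemma}

\section{Multiple planes}\label{sec-mult}

We first explain how Betti numbers restrict the factorization of a form
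in the ideal.

\begin{proposition}\label{prop-obstr}
In the situation of {\rm Lemma \ref{lem-approx}}, let $h$ be the
$h$-polynomial of $A$. Then there is a multiset $\Delta$ of $m(t+1)$
integers such that
\begin{equation}\label{eq-Delta}
\sum_{d\in\Delta}T^d=[m]\Bigl(1+\sum_{i=1}^tT^{N_i}\Bigr)-(1-T)^2h(T).
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(a)] If $F=F_1F_2$ with coprime forms $F_1,F_2$ and $\deg F_1=j$,
then there is a submultiset $\Delta_1\subset\Delta$ with $j(t+1)$
elements such that
\[
0\le\sum_{d\in\Delta_1}d-j\sum_{i=1}^tN_i-(t+1)\binom j2\le(t+1)j(m-j).
\]
\item[(b)] If some $d$ occurs exactly once in $\Delta$ and
$d\pm1\notin\Delta$, then $F$ has a linear factor.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $F$ is monic in $y$. Then $E$ is a free
$K[x,z]$-module. Let $\Delta$ consist of the degrees of a homogeneous
basis. Comparing Hilbert series gives \eqref{eq-Delta}.

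(a) Let $X,X_1,X_2\subset\PP^2$ be the curves defined by $F,F_1,F_2$, and
let $\pi$ be the projection to $\PP^1$ given by $(x:z)$. Since $A$ has
finite length, the sheaf $\cE$ associated to $E$ fits into an exact
sequence
\begin{equation}\label{eq-bundle}
0\to\bigoplus_{i=1}^t\cO_X(-N_i)\to\cE\to\cO_X\to0 .
\end{equation}
Thus $\cE$ is locally free, and \eqref{eq-bundle} remains exact on $X_1$
and on $X_2$. We have $\pi_*\cE=\bigoplus_{d\in\Delta}\cO(-d)$. As vector
bundles on $\PP^1$ split, we can also write
$\pi_*(\cE|_{X_k})=\bigoplus_{d\in\Delta'_k}\cO(-d)$ for $k=1,2$. From
$\pi_*\cO_{X_1}=\bigoplus_{i=0}^{j-1}\cO(-i)$ and \eqref{eq-bundle} we
get
\[
|\Delta'_1|=j(t+1),\qquad
\sum_{d\in\Delta'_1}d=j\sum_{i=1}^tN_i+(t+1)\binom j2 .
\]
The same formulas hold for $\Delta'_2$ and for $\Delta$, with $m-j$ and
$m$ in place of $j$.

List $\Delta$ as $d_1\le d_2\le\cdots$ and $\Delta'_1\sqcup\Delta'_2$ as
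$d'_1\le d'_2\le\cdots$. Since $F_1$ and $F_2$ are coprime, the map
$\cE\to\cE|_{X_1}\oplus\cE|_{X_2}$ is injective. It induces an injection
$\bigoplus\cO(-d_i)\to\bigoplus\cO(-d'_i)$. This implies $d_i\ge d'_i$
for all $i$, because otherwise the first $i$ summands of the source would
map into the first $i-1$ summands of the target. By the above formulas,
$\sum(d_i-d'_i)=(t+1)j(m-j)$. Hence we can take for $\Delta_1$ the
numbers $d_i$ such that $d'_i$ comes from $\Delta'_1$.

(b) Let $E'\subset E''$ be the $K[x,z]$-submodules spanned by the basis
elements of degree less than $d$ and at most $d$, respectively. By
assumption, both are stable under multiplication by $y$, and $E''/E'$ is
free of rank one. Thus $y$ acts on $E''/E'$ as a linear form
$\lambda\in K[x,z]$. As $F$ annihilates this module, $y-\lambda$ divides
$F$.
\end{proof}

To produce ideals that violate Condition (a), we use a particular matrix
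factorization, in the sense of Eisenbud \cite{E}, of a power of a
variable.

\begin{definition}\label{def-E}
Let $P$ be a polynomial ring, let $\mu\ge1$, and put $S=P[y]$ and
$Q=S/(y^{2\mu})$. Fix integers
$\alpha,\beta_1,\beta_2,\gamma_1,\gamma_2\ge\mu$ and $n>2\mu$, and set
$\beta=\beta_1+\beta_2$, $\gamma=\gamma_1+\gamma_2$. Choose nonzero forms
$p,b_1,b_2,c_1,c_2,\sigma\in P$ with
\[
\deg p=\alpha,\quad\deg b_i=\beta_i,\quad\deg c_i=\gamma_i,\quad
\deg\sigma=\alpha+\beta_1+\gamma_1-\mu .
\]
Let $W$ be the graded free $P$-module with basis
$\mathcal B=\{e,v_1,v_2,u_1,u_2,g\}$ in the degrees
\begin{equation}\label{eq-degrees}
\begin{aligned}
d(e)&=n, & d(u_1)&=n+\alpha+\beta+\gamma_1-2\mu,\\
d(v_1)&=n+\alpha+\beta_2-\mu,\quad & d(u_2)&=n+\alpha+\beta+\gamma_2-2\mu,\\
d(v_2)&=n+\alpha+\beta_1-\mu, & d(g)&=n+2\alpha+\beta+\gamma-3\mu .
\end{aligned}
\end{equation}
Define an endomorphism $Y$ of $W$ of degree $\mu$ by
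\begin{align*}
Ye&=0, & Yu_1&=c_1(b_1v_1+b_2v_2)-\sigma b_2e,\\
Yv_1&=pb_2e, & Yu_2&=c_2(b_1v_1+b_2v_2),\\
Yv_2&=-pb_1e, & Yg&=p(c_2u_1-c_1u_2)+\sigma c_2v_1 .
\end{align*}
We denote by $E$ the cokernel of $y^\mu-Y$ on $W\otimes_PS$.
\end{definition}

We have $Y^2=0$. Indeed, $Y$ annihilates $e$ and $b_1v_1+b_2v_2$, and
$Y(c_2u_1-c_1u_2)=-\sigma b_2c_2e$. Hence $E$ is a $Q$-module. It is free
over $P$ with basis $\{y^ia\mid 0\le i<\mu,\ a\in\mathcal B\}$, so it is
maximal Cohen-Macaulay. Using the basis of $W^*$ dual to $\mathcal B$, we
set
\[
\theta=c_1u_1^*+c_2u_2^*,\qquad\zeta=b_2v_1^*-b_1v_2^*,\qquad
\eta=p\zeta-\sigma b_2u_1^* .
\]
From now on we assume that
\begin{equation}\label{eq-N}
N:=\tfrac12(3n+3\alpha+2\beta+\gamma)-3\mu
\end{equation}
is an integer.

\begin{lemma}\label{lem-omega}
There is an alternating $Q$-trilinear form $\omega$ on $E$, homogeneous
of degree $-2N$, whose pullback to $W$ is congruent to
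$g^*\wedge\theta\wedge\eta$ modulo $y$. If $\fq$ is a prime of $Q$ and
$\omega(a_1,a_2,a_3)\notin\fq$, then $a_1,a_2,a_3$ is a basis of $E_\fq$.
\end{lemma}

\begin{proof}
Put $\varepsilon=y^\mu\in Q$. For $\xi\in W^*$, the linear form
$\xi\circ Y+\varepsilon\xi$ on $W\otimes_PQ$ vanishes on the image of
$\varepsilon-Y$ because $Y^2=0=\varepsilon^2$. So it induces a map
$\Lambda_\xi\colon E\to Q$. We have
\[
\Lambda_{u_1^*}=pc_2g^*+\varepsilon u_1^*,\qquad
\Lambda_{v_2^*}=b_2\theta+\varepsilon v_2^*,\qquad
\Lambda_{e^*}=\eta+\varepsilon e^* .
\]
Expanding gives
$\Lambda_{u_1^*}\wedge\Lambda_{v_2^*}\wedge\Lambda_{e^*}=pb_2c_2\,\omega$,
where
\begin{equation}\label{eq-omega}
\begin{split}
\omega=g^*\wedge\theta\wedge\eta+\varepsilon\bigl(&u_1^*\wedge u_2^*\wedge\zeta
+g^*\wedge\theta\wedge e^*\\
&+g^*\wedge v_2^*\wedge(pv_1^*-\sigma u_1^*)\bigr).
\end{split}
\end{equation}
As $pb_2c_2$ is a nonzerodivisor on $Q$, the form $\omega$ is homogeneous
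and factors through $E$. Its degree is read off from
$\omega(g,u_1,v_1)=pb_2c_1$.

If $\omega(a_1,a_2,a_3)\notin\fq$, then the maps $\omega(a_i,a_j,-)$ show
that $a_1,a_2,a_3$ is a basis of a free direct summand of $E_\fq$. This
summand and $E_\fq$ are both free of rank $6\mu$ over $P_{\fq\cap P}$.
Hence they are equal.
\end{proof}

We now obtain ideals from $E$ by means of Bourbaki sequences (compare
Herzog and K\"uhl \cite{HK}).

\begin{lemma}\label{lem-J}
Let $\varphi_1,\varphi_2\in E_N$, and let $J\subset S$ be the preimage of
the ideal $\omega(\varphi_1,\varphi_2,E)\subset Q$. Assume that $J$ has
height at least three. Then the sequence
\begin{equation}\label{eq-bourbaki}
0\to Q(-N)^2\xrightarrow{(\varphi_1,\varphi_2)}E
\xrightarrow{\omega(\varphi_1,\varphi_2,-)}Q\to S/J\to0
\end{equation}
is exact, and $J$ is Cohen-Macaulay of height three. Its $h$-polynomial
satisfies
\begin{equation}\label{eq-hJ}
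(1-T)^2h(T)=[2\mu](1+2T^N)-[\mu]\sum_{a\in\mathcal B}T^{d(a)},
\end{equation}
and
\begin{equation}\label{eq-canonical}
\Ext^3_S(S/J,S)(-2\mu)\cong\coker\bigl(\Hom_Q(E,Q)\to Q(N)^2\bigr).
\end{equation}
In particular, the last module in the minimal free resolution of $S/J$ is
a direct summand of $S(-N-2\mu)^2$.
\end{lemma}

\begin{proof}
The maps in \eqref{eq-bourbaki} have degree zero and form a complex. By
Lemma~\ref{lem-omega}, it is exact at every prime of $Q$ that does not
contain $JQ$, thus at every prime of height at most one. The first three
modules are maximal Cohen-Macaulay. If there were homology, then
localizing at a minimal prime of its support would contradict
Lemma~\ref{lem-acyc}. So \eqref{eq-bourbaki} is exact, and $S/J$ has
depth at least $\dim Q-2$. It follows that $J$ is Cohen-Macaulay of
height three, and \eqref{eq-hJ} follows by comparing Hilbert series.
Finally, $\Ext^1_Q(E,Q)=0$, so the cokernel in \eqref{eq-canonical} is
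$\Ext^1_Q(JQ,Q)\cong\Ext^2_Q(S/J,Q)$. Now use \eqref{eq-rees}.
\end{proof}

The following lemma lets us iterate the construction, doubling $\mu$ in
each step.

\begin{lemma}\label{lem-glue}
Let $P=K[x,z,w]$. Let $L\subset S$ be either the unit ideal or a
homogeneous, generically Gorenstein, Cohen-Macaulay ideal of height three
that contains $y^\mu$. Fix $\alpha,\beta_i,\gamma_i\ge\mu$. If $n$ is
sufficiently large, then there are an ideal $J$ as in
{\rm Lemma \ref{lem-J}} and a homogeneous, generically Gorenstein,
Cohen-Macaulay ideal $L'$ of height three such that
$y^{2\mu}\in L'\subset J$ and
\[
J/L'\cong(S/L)(-d(g)).
\]
\end{lemma}

\begin{proof}
We identify the closed points of $\operatorname{Proj}Q$ with those of the
plane $\operatorname{Proj}P$. This plane contains the finite set $V(L)$.
Choose the six forms $p,b_1,b_2,c_1,c_2,\sigma$ such that any two are
coprime, no three have a common zero, and none vanishes at a point of
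$V(L)$.

Up to sign, the nonzero coefficients of $\theta\wedge\eta$ are
$\sigma b_2c_2$ and the products $pb_ic_j$. Hence the set $\Sigma$ of
points where $g^*\wedge\theta\wedge\eta$ vanishes is finite and disjoint
from $V(L)$. By Lemma~\ref{lem-omega}, the sheaf $\widetilde E$ is
locally free of rank three off $\Sigma$, and a point outside $\Sigma$
belongs to $V(J)$ if and only if $\varphi_1,\varphi_2$ are dependent in
the fiber there. Note also that $Y$ does not vanish at any point, because
all the products $pb_i$, $pc_j$ and $b_ic_j$ occur, up to sign, among its
entries.

Since $g^*\circ Y=0$ and $y^\mu\in L$, the form $g^*$ induces a
surjection $E\to(S/L)(-d(g))$. Its kernel $M$ is generated by $Lg$ and
the five other elements of $\mathcal B$. The largest of the degrees
\eqref{eq-degrees} is $d(g)$, and $N-d(g)=(n-\alpha-\gamma)/2$. Thus, for
large $n$, the module $M$ is generated in degrees at most $N$. We claim
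that a general pair $\varphi_1,\varphi_2\in M_N$ has the following
properties.
\begin{enumerate}
\item[(i)] Outside $\Sigma\cup V(L)$, the section $\varphi_1$ has no
zero, and $\varphi_1,\varphi_2$ are dependent at only finitely many
points.
\item[(ii)] At each point of $V(L)$, the sections $\varphi_1,\varphi_2$
are independent.
\item[(iii)] For each point of $\Sigma$, there is a homogeneous
$\xi\in W^*$ such that $\Lambda_\xi(\varphi_1)$ does not vanish there.
\end{enumerate}
Indeed, outside $V(L)$ we have $\widetilde M=\widetilde E$, so $M_N$ maps
onto the fibers of $\widetilde E(N)$. In a three-dimensional fiber, the
vanishing of $\varphi_1$ is a condition of codimension three, and the
dependence of $\varphi_1,\varphi_2$ is a condition of codimension two.
Since the points vary in a surface, a dimension count gives (i). At a
point of $V(L)$, the elements $u_1,u_2\in M$ are independent because
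$\omega(g,u_1,u_2)=\sigma b_2c_2$. This gives (ii). At a point of
$\Sigma$, choose $\xi$ such that $\xi\circ Y$ does not vanish there. Then
$\Lambda_\xi$ is nonzero on the fiber, and (iii) follows.

By (i), the set $V(J)$ is finite, so Lemma~\ref{lem-J} applies. By (ii),
it is disjoint from $V(L)$. By (i) and (iii), at each point of $V(J)$
some local linear form on $\widetilde E$ takes a unit value on
$\varphi_1$. Hence the cokernel in \eqref{eq-canonical} is cyclic at this
point. This means that $J$ is generically Gorenstein.

Let $L'\subset S$ be the preimage of $\omega(\varphi_1,\varphi_2,M)$. As
$\varphi_1,\varphi_2\in M$, Sequence \eqref{eq-bourbaki} gives
$J/L'\cong E/M\cong(S/L)(-d(g))$. Thus $S/L'$ is an extension of $S/J$ by
a shift of $S/L$, so it is Cohen-Macaulay of dimension one. The ideal
$L'$ agrees with $J$ at the points of $V(J)$ and with $L$ at the points
of $V(L)$. Therefore it is generically Gorenstein.
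\end{proof}

We can now prove our result in height three.

\begin{theorem}\label{thm-main}
Let $m=2^r$, where $r\ge1$. Then there is a generically Gorenstein,
Cohen-Macaulay ideal of height three in $K[x,y,z,w]$ that forces an
$m$-th power.
\end{theorem}

\begin{proof}
Put $L_0=S$. For $k=1,\ldots,r$, apply Lemma~\ref{lem-glue} to $L_{k-1}$
with $\mu=2^{k-1}$, and call the resulting ideals $J_k$ and $L_k$. Each
step requires six parameters
$\alpha,\beta_1,\beta_2,\gamma_1,\gamma_2,n$. We choose all $6r$
parameters successively, step by step and in the order just listed. We
take them to be even integers such that each one exceeds
\[
C\cdot(1+\text{the sum of the preceding parameters}),
\]
and such that each $n$ is large enough for Lemma~\ref{lem-glue}. Here
$C\ge m$ is a sufficiently large constant that depends only on $r$. This
choice has the following consequence.
\begin{enumerate}
\item[$(*)$] A nonzero linear form in the $6r$ parameters, with integer
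coefficients of absolute value at most $C$, takes a value whose absolute
value exceeds $C$.
\end{enumerate}
Below, {\it bounded} means bounded in terms of $r$ alone. We will show
that $L_r$ forces an $m$-th power.

Write $d_k(a)$ and $N_k$ for the numbers \eqref{eq-degrees} and
\eqref{eq-N} in Step $k$, and put $s_k=\sum_{l>k}d_l(g)$. The module
$S/L_r$ has a filtration with quotients $(S/J_k)(-s_k)$, $k=1,\ldots,r$.
Hence, by Lemma~\ref{lem-J}, its $h$-polynomial satisfies
\[
(1-T)^2h(T)=\sum_{k=1}^rT^{s_k}\Bigl([2^k](1+2T^{N_k})
-[2^{k-1}]\sum_{a\in\mathcal B}T^{d_k(a)}\Bigr),
\]
and the last module of its minimal free resolution is a direct summand of
$\bigoplus_kS(-s_k-N_k-2^k)^2$. Moreover, $y^m\in L_r\subset J_r$, and
$J_r/(y^m)$ is generated in degrees greater than $m$.

Let $I$ be any ideal with the Betti table of $L_r$. It has initial degree
$m$, and $I_m$ is spanned by one form $F$. By Lemma~\ref{lem-spec}, we
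may replace $I$ by a general specialization in three variables. We apply
Proposition~\ref{prop-obstr} with $t=2r$, using each of the numbers
$s_k+N_k+2^k-m$ twice. In \eqref{eq-Delta}, the term $T^{s_r}[2^r]$
cancels against $[m]$. For $k<r$, the term $T^{s_k}[2^k]$ cancels against
the term that belongs to $g$ in Step $k+1$. What remains shows that
$\Delta$ is the union of the following blocks:
\begin{enumerate}
\item[(1)] for each $k$ and each $a\in\mathcal B$, where $a\ne g$ if
$k\ge2$, the $2^{k-1}$ consecutive integers beginning with $s_k+d_k(a)$;
\item[(2)] for each $k$, two copies of the $m-2^k$ consecutive integers
ending with $s_k+N_k-1$.
\end{enumerate}

The block of $e$ in Step $1$ consists of the single number $s_1+d_1(e)$.
Its difference to any other member of $\Delta$ is the sum of a bounded
number and a nonzero linear form in the parameters with bounded
coefficients in $\frac12\mathbb Z$. Thus $(*)$ and
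Proposition~\ref{prop-obstr}(b) show that $F$ has a linear factor. It
remains to show that $F$ is not a product of two coprime forms of degrees
$j$ and $m-j$ with $0<j<m$.

Suppose that it is, and let $\Delta_1$ be as in
Proposition~\ref{prop-obstr}(a). Denote by $\nu_k(a)$ the number of
elements that $\Delta_1$ takes from the block (1) indexed by $k$ and $a$,
and let $\rho_k$ be the sum of these numbers for fixed $k$. Write the
number of elements that it takes from the $k$-th block (2) as
$2j-\tau_k$. Then Proposition~\ref{prop-obstr}(a) says that
$\sum_k(\rho_k-\tau_k)=j$ and that
\[
\Phi:=\sum_{k,a}\nu_k(a)\bigl(s_k+d_k(a)\bigr)-\sum_k\tau_k(s_k+N_k)
\]
is bounded, where the first sum runs over the blocks (1). So far,
$\nu_k(g)$ is defined only for $k=1$. We set
\[
\nu_k(g):=\sum_{l<k}(\rho_l-\tau_l)\qquad(k=2,\ldots,r+1).
\]
Then $\nu_{r+1}(g)=j$, and
\begin{equation}\label{eq-rec}
\nu_{k+1}(g)=\sum_{a\in\mathcal B}\nu_k(a)-\tau_k\qquad(k=1,\ldots,r).
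\end{equation}
Substituting $s_l=\sum_{k>l}d_k(g)$, we obtain
\[
\Phi=\sum_{k=1}^r\Bigl(\sum_{a\in\mathcal B}\nu_k(a)d_k(a)-\tau_kN_k\Bigr).
\]
Up to a bounded constant, $2\Phi$ is a linear form in the parameters with
bounded integer coefficients. By $(*)$, all these coefficients vanish.

Fix $k$, and omit it from the notation. By \eqref{eq-degrees} and
\eqref{eq-N}, the coefficients of $\gamma_1,\gamma_2$, of
$\beta_1,\beta_2$, of $\alpha$, and of $n$ give the equations
\begin{align*}
\nu(u_i)+\nu(g)&=\tau/2\qquad(i=1,2),\\
\nu(v_i)+\nu(u_1)+\nu(u_2)+\nu(g)&=\tau\qquad\quad(i=1,2),\\
\nu(v_1)+\nu(v_2)+\nu(u_1)+\nu(u_2)+2\nu(g)&=3\tau/2,\\
\textstyle\sum_{a\in\mathcal B}\nu(a)&=3\tau/2 .
\end{align*}
The first two lines yield $\nu(u_i)=\tau/2-\nu(g)$ and $\nu(v_i)=\nu(g)$.
Then the third line becomes $\tau/2=2\nu(g)$. Together with the last line
and \eqref{eq-rec}, this shows that $\nu_{k+1}(g)=2\nu_k(g)$ for all $k$.
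Hence $j=2^r\nu_1(g)$ is a multiple of $m$, contradicting $0<j<m$.
\end{proof}

\section{Gorenstein ideals and level algebras}\label{sec-gor}

The property of forcing a power is not lost if one adds generators of
sufficiently large degree.

\begin{lemma}\label{lem-trunc}
Let $L\subset S$ be an ideal that forces an $m$-th power, and let
$c\ge2$. Then there is an integer $D$ with the following property. If
$I\subset S'$ is a Cohen-Macaulay ideal of height $c$ such that
$\beta_{ij}(S'/I)=\beta_{ij}(S/L)$ for all $i$ and all $j\le D$, then $I$
forces an $m$-th power.
\end{lemma}

\begin{proof}
Let $a$ be the largest degree of a minimal generator of $L$. By a theorem
of Caviglia and Sbarra \cite{CS}, an ideal in $c$ variables that is
generated in degrees at most $a$ has regularity at most
$(2a)^{2^{c-2}}$. Hence we can choose $D$ such that $\beta_{ij}=0$ for
$j>D$, both for $L$ and for all these ideals.

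Consider any ideal with the Betti table of $I$, and let $I'$ be a general
specialization of it in $c$ variables. Let $L'$ be generated by the forms
in $I'$ of degree at most $a$. Since $I'$ has no minimal generator in the
degrees $a+1,\ldots,D$, the ideals $I'$ and $L'$ agree up to degree $D$.
Computing with the Koszul complex, we see that their Betti numbers
$\beta_{ij}$ agree for $j\le D$. By the choice of $D$, the ideal $L'$
therefore has the same Betti table as $L$. So $I'_m=L'_m$ is spanned by a
power of a linear form, and we conclude by Lemma~\ref{lem-spec}.
\end{proof}

\begin{theorem}\label{thm-gor}
Let $m=2^r$, where $r\ge1$, and let $c\ge4$. Then there is an Artinian
Gorenstein ideal in $c$ variables that forces an $m$-th power.
\end{theorem}

\begin{proof}
Let $L\subset S=K[x,y,z,w]$ be the ideal of Theorem~\ref{thm-main}, and
let $D$ be as in Lemma~\ref{lem-trunc}. The ring $B=S/L$ is
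one-dimensional, Cohen-Macaulay, and generically Gorenstein. Hence, by
the graded version of \cite{BH}, Proposition 3.3.18, a shift of its
canonical module is isomorphic to a homogeneous ideal $\fa\subset B$, and
$B/\fa$ is Artinian and Gorenstein whenever such an ideal $\fa$ is
proper. Multiplying by a power of a linear nonzerodivisor, we may assume
that $\fa$ is generated in degrees greater than $D$. Then
\[
(B/\fa)[x_5,\ldots,x_c]/(x_5^{D+1},\ldots,x_c^{D+1})
\]
is an Artinian Gorenstein quotient of $S'=S[x_5,\ldots,x_c]$. Its
defining ideal agrees with $LS'$ up to degree $D$. Thus
Lemma~\ref{lem-trunc} applies.
\end{proof}

\begin{corollary}\label{cor-class}
Let $c\ge1$.
\begin{enumerate}
\item[(a)] Every Betti table of a Cohen-Macaulay ideal of height $c$ is
the Betti table of a radical ideal if and only if $c\le2$.
\item[(b)] Every Betti table of a Gorenstein ideal of height $c$ is the
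Betti table of a radical ideal if and only if $c\le3$.
\end{enumerate}
In each of the remaining cases, there is no integer $k$ such that all the
tables in question are attained by ideals $I$ with
$(\sqrt I)^k\subset I$.
\end{corollary}

\begin{proof}
The case $c=1$ is clear, and the other positive statements are the
results of \cite{CGO} and \cite{GM} quoted in the introduction. If $I$
has initial degree $m$ and contains the $m$-th power of a linear form,
then $(\sqrt I)^{m-1}\not\subset I$. So the remaining assertions follow
from Theorems \ref{thm-main} and \ref{thm-gor}.
\end{proof}

Recall that a Cohen-Macaulay algebra is {\it level} if the last module in
its minimal free resolution is generated in one degree. In this case the
multiset $\Delta$ of Proposition~\ref{prop-obstr} can be computed from
the $h$-vector alone. Our final example shows that the level $h$-vectors
of codimension three, which are studied in \cite{GHMS}, are not all
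attained by level sets of points.

\begin{example}
In Definition~\ref{def-E}, take $P=K[x,z]$, $\mu=1$, $n=9$, and
\[
p=b_1=c_1=x^3,\qquad b_2=c_2=z^3,\qquad\sigma=z^8 .
\]
The degrees \eqref{eq-degrees} are $9,14,14,19,19,24$, and $N=24$. Let
$\varphi_1=g$ and $\varphi_2=x^5u_1+z^5u_2$, and put $f=x^8+z^8$. Then
\eqref{eq-omega} gives
\[
J=(y^2,\ yf,\ x^3z^3f,\ x^6f-x^5yz^8,\ z^{19},\ x^5z^{14})
\subset K[x,y,z].
\]
This ideal is Artinian. By Lemma~\ref{lem-J}, it defines a level algebra
of socle degree $23$ with $h$-vector
\[
(1,3,5,\ldots,15,17,18,19,20,21,22,21,20,19,18,17,14,11,8,5,2).
\]

Now consider any level algebra with this $h$-vector. We may assume that
its ideal contains no linear form. Then it contains a quadric $F$ that is
unique up to a scalar. Apply Proposition~\ref{prop-obstr} to a general
specialization, with $m=t=2$ and $N_1=N_2=24$. We get
$\Delta=\{9,14,14,19,19,24\}$. By Part (b), the specialized quadric is a
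product of two linear forms. If they were independent, then, by Part (a),
three elements of $\Delta$ would have a sum between $48$ and $51$. This
is impossible because every such sum is congruent to $2$ modulo $5$.
Hence $F$ is the square of a linear form by Lemma~\ref{lem-spec}. In
particular, no reduced level algebra, of any dimension, has this
$h$-vector.
\end{example}

\end{document}
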